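\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Power concavity for Navier and half-Laplacian problems]{Power concavity for superlinear Navier biharmonic and half-Laplacian problems in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded convex domain and let $A$ be its Dirichlet Laplacian. We prove that the superlinear equation $A^su=u^p$ has a positive solution for which $u^{-(p-1)/(2s)}$ has positive definite Hessian, in two cases. For $s=1/2$ this holds for every subcritical $p$. For the Navier biharmonic operator, $s=2$, it holds for every subcritical $p\le11/7$, which is the whole subcritical range when $N\ge18$. In that case $-\Delta u$ is power concave as well. No symmetry or boundary regularity is assumed. The fourth-order result rests on a new constant rank principle for two tensors built from the local length $(u/(-\Delta u))^{1/2}$. The nonlocal result rests on a convex envelope inequality for the harmonic extension.
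\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open convex set, and let $A=-\Delta_D$ be the Dirichlet Laplacian. We write $\lambda_1$ for its first eigenvalue and $\phi_1>0$ for the first eigenfunction, normalized in $L^2$. For $s>0$ and $p>1$ consider
\begin{equation}\label{eq:P}
 A^su=u^p,\qquad u>0\quad\text{in }\Omega .
\end{equation}
A \emph{solution} is a positive function $u\in C_0(\Omega)$ with $u=A^{-s}(u^p)$. The exponent is \emph{subcritical} if $(N-2s)p<N+2s$. In terms of the scaling exponent
\begin{equation}\label{eq:k}
 k:=\frac{2s}{p-1},
\end{equation}
this condition reads $2k+2s>N$.

For $s=1$ the shape of solutions has a long history. The function $\phi_1$ is log-concave \cite{BL}, and sublinear equations are covered by the concavity maximum principles of Korevaar \cite{Ko} and Kennington \cite{Ke}. Superlinear equations are harder, since their solutions are unstable and there is no comparison principle. Lin \cite{Lin} proved that $u^{-1/k}$ is convex for the least energy solution in the plane. Lee--V\'azquez \cite{LV} constructed a solution with this property in every dimension. Planar uniqueness was recently proved in \cite{CLPZZ,BCDT}. For general nonlinearities, even convexity of the level sets can fail \cite{HNS}.

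Much less is known when $s\ne1$. Liang--Wang \cite{LW}, extending a theorem of Borell \cite{Bo1}, proved for $N>2s$ that the power $-1/(N-2s)$ of the Green kernel of $A^s$ is jointly convex. They deduced that the Robin function has a unique critical point, which is nondegenerate in $C^{2,\vartheta}$ domains. Through blow-up analysis \cite{CG,CKL}, the Robin function describes \eqref{eq:P} in the limit as $p$ approaches the critical exponent. It gives no information at a fixed distance from that exponent.

The concavity theorems for systems in \cite{INS} concern positive powers and do not cover \eqref{eq:P} with $p>1$. For the restricted half-Laplacian, the torsion function is concave \cite{Ku,LS}. On the other hand, the first eigenfunction of the restricted fractional Laplacian need not be log-concave \cite{DFGP}. We know of no concavity theorem for \eqref{eq:P} with $s\ne1$ on general convex domains that reaches beyond the limiting regimes of $p$.

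We prove such theorems for the two most studied orders other than $s=1$. The first is the Navier problem
\[
 \Delta^2u=u^p\quad\text{in }\Omega,\qquad u=\Delta u=0\quad\text{on }\partial\Omega .
\]

\begin{theorem}\label{thm:navier}
Let $\Omega\subset\R^N$ be a bounded open convex set, let $s=2$, and let $1<p\le11/7$ be subcritical. Then \eqref{eq:P} has a solution $u$ such that
\[
 D^2\bigl(u^{-\frac{p-1}{4}}\bigr)>0,\qquad
 D^2\bigl((-\Delta u)^{-\frac{p-1}{2(p+1)}}\bigr)>0
 \qquad\text{in }\Omega .
\]
If $N\ge18$, this applies to every subcritical exponent.
\end{theorem}

The second is the problem of Cabr\'e--Tan \cite{CT}. Here no restriction on the exponent or the dimension is needed.

\begin{theorem}\label{thm:half}
Let $\Omega\subset\R^N$ be a bounded open convex set, let $s=1/2$, and let $1<p<\frac{N+1}{N-1}$. Then \eqref{eq:P} has a solution $u$ such that
\[
 D^2\bigl(u^{1-p}\bigr)>0\qquad\text{in }\Omega .
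\]
Its harmonic extension $U(\cdot,z)=e^{-zA^{1/2}}u$ satisfies $D^2_{x,z}(U^{1-p})>0$ in $\Omega\times(0,\infty)$.
\end{theorem}

\begin{corollary}
The solutions in Theorems \ref{thm:navier} and \ref{thm:half} have exactly one critical point, which is a nondegenerate maximum. Their other positive level sets bound convex sets and have positive curvature. For $s=2$ the same is true of $-\Delta u$.
\end{corollary}

The concavity holds along a whole branch of solutions. Let $I_s$ consist of $1$ and the exponents allowed in the corresponding theorem. Let $\mathcal Z\subset I_s\times C_0(\Omega)$ consist of $(1,\phi_1)$ and all pairs $(p,u/\langle u,\phi_1\rangle)$, where $u$ solves \eqref{eq:P}.

\begin{theorem}\label{thm:branch}
Let $s=1/2$, or let $s=2$ and suppose that $\partial\Omega$ is smooth with positive curvature. The connected component of $(1,\phi_1)$ in $\mathcal Z$ projects onto $I_s$. Every solution in this component has the properties stated in Theorem \ref{thm:half} or Theorem \ref{thm:navier}, respectively.
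\end{theorem}

These results stop short of the uniqueness problem for \eqref{eq:P}. We do not prove that the solutions above are unique, or that they have least energy for every $p$. Other orders $s$, and exponents $p>11/7$ when $s=2$, are not treated.

The proofs have three ingredients. For $s=2$, the standard constant rank argument \cite{CF,KL} does not close on the Hessians of powers of $u$ and $w=-\Delta u$, because the coupling terms have the wrong sign. We replace these Hessians by two smaller tensors that involve $\sqrt{u/w}$. This length plays the part of $\sqrt t$ in the heat-kernel inequalities of \cite{Bo2,LW}. An explicit identity shows that the new tensors satisfy a cooperative system of differential inequalities.

For $s=1/2$, we adapt the convex envelope method of Alvarez--Lasry--Lions \cite{ALL} to the harmonic extension. The new difficulty is that a supporting plane might touch both the interior and the base of the cylinder. Jensen's inequality for the Poisson semigroup excludes this.

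Finally, we combine blow-up \cite{GS} with a Rellich identity \cite{Mi} to bound power-concave solutions. Concavity gives the sign of the boundary term, so no smoothness of $\partial\Omega$ is needed.

Sections \ref{sec:navier} and \ref{sec:half} treat the two operators. Section \ref{sec:bounds} contains the a priori bound. Section \ref{sec:cont} completes the proofs by continuation in $p$.

\section{A constant rank principle for the Navier system}\label{sec:navier}

We begin with a form of the constant rank argument of \cite{CF,KL}. For a smooth field $T$ of symmetric matrices, a fixed unit vector $e$ and $\tau\in\R$, put $T_{ee}=Te\cdot e$ and
\[
 Q_T(e,\tau):=\Delta T_{ee}+4\tau\dv(Te)+2\tau^2\tr T .
\]

\begin{lemma}\label{lem:hopf}
Let $T\ge0$ be smooth in a connected open set $O\subset\R^d$, and let $\Lambda$ be its least eigenvalue. Suppose there is a locally bounded function $C\ge0$ with the following property. At each point, for each unit eigenvector $e$ belonging to $\Lambda$, some $|\tau|\le C$ satisfies
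\[
 Q_T(e,\tau)\le C(\Lambda+|\nabla T_{ee}|).
\]
Then the following hold.
\begin{enumerate}
\item[(i)] If $\Lambda>0$ in a ball $B\subset O$ on which $C$ is bounded, then $\Lambda\ge c\dist(\cdot,\partial B)$ in $B$ for some $c>0$.
\item[(ii)] Either $\Lambda>0$ in $O$ or $\Lambda\equiv0$. In the second case, $\nabla T_{ee}=0$ and $Q_T(e,\tau)\ge0$ at every point, for every unit null vector $e$ and every $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a smooth function $\chi$ touch $\Lambda$ from below at $x_0$, and let $e$ be a unit eigenvector for $\Lambda(x_0)$. Put $\xi=e+\tau(x-x_0)$. The function $T\xi\cdot\xi-\chi|\xi|^2$ has a local minimum at $x_0$. Computing its gradient and Laplacian there gives
\begin{equation}\label{eq:touch}
 \nabla T_{ee}=\nabla\chi,\qquad
 \Delta\chi+4\tau\chi_e+2d\tau^2\Lambda\le Q_T(e,\tau).
\end{equation}
Hence $\Delta\chi\le C'(\Lambda+|\nabla\chi|)$ at $x_0$, where $C'$ depends only on $C(x_0)$.

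For $B=B_R(y)$ take $\chi=\epsilon(e^{-M|x-y|^2}-e^{-MR^2})$. If $M$ is large, then $\Delta\chi>C'(\chi+|\nabla\chi|)$ on $B\setminus B_{R/2}(y)$. If $\epsilon$ is small, then $\chi\le\Lambda$ on $\overline{B_{R/2}(y)}$. A negative minimum of $\Lambda-\chi$ in the annulus would contradict the preceding paragraph. This proves (i).

At a zero $x_0$ of $\Lambda$ with null vector $e$, the function $T_{ee}\ge0$ vanishes, so $\Lambda\le T_{ee}=O(|x-x_0|^2)$. By (i), $x_0$ cannot lie on the boundary of a ball $B\Subset O$ in which $\Lambda>0$. This gives the dichotomy in (ii). The last assertion is \eqref{eq:touch} with $\chi=0$.
\end{proof}

As a first application, take $T=-D^2\log\phi_1$, which is nonnegative by \cite{BL}. It satisfies $\Delta T_{ee}+2\nabla\log\phi_1\cdot\nabla T_{ee}=2|Te|^2$, and it is positive definite at a minimum point of $-\log\phi_1-|x|^2$. We recover the known inequality
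\begin{equation}\label{eq:phi}
 -D^2\log\phi_1>0\qquad\text{in }\Omega .
\end{equation}

For the rest of this section let $s=2$, and let $u$ be a solution. Then $w=-\Delta u=A^{-1}u^p$ is positive, and $u,w\in C_0(\Omega)\cap C^\infty(\Omega)$. Set
\[
 \ell_1=\log u,\quad \ell_2=\log w,\quad k_1=k,\quad k_2=k+2,\quad
 \rho=\tfrac12(\ell_1-\ell_2),
\]
and note that $\eta:=\ell_1+k_1\rho=\ell_2+k_2\rho$. For $j=1,2$ define
\begin{equation}\label{eq:T}
 T_j:=-D^2\ell_j-\nabla\ell_j\otimes\nabla\rho-\nabla\rho\otimes\nabla\ell_j
 -k_j\nabla\rho\otimes\nabla\rho .
\end{equation}
The functions $v_j=e^{-\ell_j/k_j}$ are the two powers in Theorem \ref{thm:navier}, and
\begin{equation}\label{eq:Tv}
 \frac{k_j}{v_j}D^2v_j=T_j+\frac1{k_j}\nabla\eta\otimes\nabla\eta .
\end{equation}

\begin{lemma}\label{lem:identity}
Fix a unit vector $e$ and put
\[
 \tau=\rho_e,\quad \theta=\eta_e,\quad Y=\nabla\rho_e+\tau\nabla\rho,\quad
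 t_j=(T_j)_{ee},\quad f_1=\frac wu,\quad f_2=\frac{u^p}{w}.
\]
With $\kappa_1=-1$ and $\kappa_2=3$,
\begin{equation}\label{eq:identity}
 Q_{T_j}(e,\tau)+2\nabla\ell_j\cdot\nabla t_j
 =-2|\theta\nabla\rho-\kappa_jY|^2-2(k_j-\kappa_j^2)|Y|^2+S_j+O(|T_je|),
\end{equation}
where the error is locally uniform in $\Omega$ and uniform in $e$, and
\begin{equation}\label{eq:S}
 S_1=f_1(t_1-t_2)-(p-1)f_2\theta^2,\qquad
 S_2=f_2(t_2-pt_1)-(p-1)(2-p)f_2\theta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ and write $\ell,K,\kappa,f,T$ for $\ell_j,k_j,\kappa_j,f_j,T_j$. Put
\[
 a=\nabla\rho,\qquad b=\nabla\ell,\qquad g=\tfrac12(f_2-f_1),\qquad L=\Delta+2b\cdot\nabla .
\]
The equations $\Delta\ell_i=-|\nabla\ell_i|^2-f_i$ give
\[
 L\ell=|b|^2-f,\qquad L\rho=(1-\kappa)|a|^2+g .
\]
Differentiating in the direction $e$,
\[
 L\ell_e=-f_e,\qquad L\ell_{ee}=-2|\nabla\ell_e|^2-f_{ee},\qquad
 L\tau=2(1-\kappa)a\cdot\nabla\tau-2a\cdot\nabla\ell_e+g_e .
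\]
Since $\theta=\ell_e+K\tau$, we have
\[
 T_{ee}=-\ell_{ee}-2\ell_e\tau-K\tau^2,\qquad Te=-\nabla\ell_e-\tau b-\theta a .
\]
Consequently,
\begin{align*}
 LT_{ee}&=2|\nabla\ell_e|^2+f_{ee}+2\tau f_e-2\theta L\tau
   -4\nabla\ell_e\cdot\nabla\tau-2K|\nabla\tau|^2,\\
 \dv(Te)+2b\cdot Te&=f_e-\tau L\ell-\theta L\rho-b\cdot\nabla\tau
   -a\cdot(\nabla\ell_e+K\nabla\tau).
\end{align*}
Substitute $\nabla\ell_e=-\tau b-\theta a-Te$. Up to $O(|Te|)$, we obtain
\begin{align*}
 LT_{ee}&=2\tau^2|b|^2-2\theta^2|a|^2+4\tau b\cdot\nabla\tau
   +4\kappa\theta a\cdot\nabla\tau-2K|\nabla\tau|^2+f_{ee}+2\tau f_e-2\theta g_e,\\
 \dv(Te)&=-\tau|b|^2-b\cdot\nabla\tau+\tau a\cdot b+\kappa\theta|a|^2
   -Ka\cdot\nabla\tau+f_e+\tau f-\theta g,\\
 \tr T&=|b|^2-2a\cdot b-K|a|^2+f .
\end{align*}
Add these lines with weights $1$, $4\tau$, $2\tau^2$. All terms containing $b$ cancel, and the sum is
\[
 -2\theta^2|a|^2+4\kappa\theta\,a\cdot Y-2K|Y|^2
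 +\bigl[f_{ee}+6\tau f_e+6\tau^2f-2\theta(g_e+2\tau g)\bigr].
\]
The first three terms are the two squares in \eqref{eq:identity}.

It remains to compute the bracket. Since $(p-1)k=4$, we have $\log f_i=\delta_i\eta-2\rho$ with $\delta_1=0$ and $\delta_2=p-1$. Thus $2(g_e+2\tau g)=(p-1)\theta f_2$, and
\[
 f_{ee}+6\tau f_e+6\tau^2f
 =f\bigl[(\log f)_{ee}+\delta_j^2\theta^2+2\delta_j\theta\tau-2\tau^2\bigr].
\]
Moreover $(\ell_i)_{ee}=-t_i-2\theta\tau+k_i\tau^2$. Using $\log f_1=\ell_2-\ell_1$ and $\log f_2=p\ell_1-\ell_2$, we find
\[
 (\log f_1)_{ee}=t_1-t_2+2\tau^2,\qquad
 (\log f_2)_{ee}=t_2-pt_1-2(p-1)\theta\tau+2\tau^2 .
\]
Hence the bracket equals $S_j$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $1<p\le11/7$, and let $u$ be a solution with $T_1\ge0$ and $T_2\ge0$ in $\Omega$. Then $T_j>0$ and $D^2v_j>0$ in $\Omega$ for $j=1,2$.
\end{proposition}

\begin{proof}
We have $k\ge7$, so $k_j\ge\kappa_j^2$ for both $j$. Also $p<2$. Let $\Lambda$ be the least eigenvalue of $T_j$, with unit eigenvector $e$. By Lemma \ref{lem:identity} and the sign of the other tensor,
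\[
 Q_{T_j}(e,\tau)\le C(\Lambda+|\nabla t_j|)-(p-1)(2-p)f_2\theta^2 ,
\]
with $C$ locally bounded. Thus Lemma \ref{lem:hopf} applies.

Suppose $\Lambda\equiv0$. By Lemma \ref{lem:hopf}(ii), $\theta=0$ for every null vector $e$. Then \eqref{eq:Tv} shows that $D^2v_j$ is singular at every point. But $v_j\to+\infty$ at $\partial\Omega$, and $D^2v_j\ge2I$ at a minimum point of $v_j-|x|^2$. This contradiction gives $T_j>0$, and \eqref{eq:Tv} gives $D^2v_j>0$.
\end{proof}

\begin{remark}
The bound $p\le11/7$ is the condition $k_2\ge\kappa_2^2$. We have no reason to think that the conclusion of Theorem \ref{thm:navier} fails for larger subcritical $p$.
\end{remark}

\section{Convex envelopes for the square root of the Dirichlet Laplacian}\label{sec:half}

In this section $s=1/2$, so $k=1/(p-1)$. Let $\mathcal C=\Omega\times[0,\infty)$, with points $X=(x,z)$, and let $P_z=e^{-zA^{1/2}}$.

By subordination to the heat semigroup, $P_z$ is a strongly continuous semigroup on $C_0(\Omega)$ with a positive kernel. It satisfies $P_z1<1$ for $z>0$ and decays exponentially in the supremum norm. For $f\in C_0(\Omega)$, the function $H=P_zA^{-1/2}f$ is harmonic in $\{z>0\}$. It vanishes on the lateral boundary and at infinity, and $H_z=-P_zf$.

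Let $u$ be a solution, and put $U=P_zu$ and $v=U^{1-p}$. Local Schauder estimates for the Neumann problem give $U\in C^\infty(\mathcal C)$. We have
\begin{equation}\label{eq:v}
 v\Delta v=(k+1)|\nabla v|^2,\qquad v_z=p-1\quad\text{on }\{z=0\}.
\end{equation}
H\"older's inequality gives $U^p\le(P_z1)^{p-1}P_z(u^p)<-U_z$ for $z>0$. Therefore
\begin{equation}\label{eq:slope}
 v_z>p-1\qquad\text{for }z>0 .
\end{equation}

Let $\bar u$ be the function such that $\bar u^{1-p}$ is the convex envelope of $u^{1-p}$ in $\Omega$. Then $\bar u\ge u$ and $\max\bar u=\max u$.

\begin{proposition}\label{prop:gap}
There is $c_N>0$ such that every solution satisfies one of the following alternatives:
\begin{enumerate}
\item[(i)] $\bar u=u$, and $v$ is convex on $\mathcal C$;
\item[(ii)] $p\,\|u\|_\infty^{p-1}\,|\{\bar u>u\}|^{1/N}\ge c_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extended by $+\infty$ outside $\mathcal C$, the function $v$ is lower semicontinuous and superlinear. By \cite[Corollary 3.47]{RW}, its convex envelope $\bar v$ has the same two properties, and every $X\in\mathcal C$ has a representation
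\begin{equation}\label{eq:rep}
 X=\sum_i\alpha_iX_i,\qquad \bar v(X)=\sum_i\alpha_iv(X_i),\qquad
 \alpha_i>0,\quad\sum_i\alpha_i=1,\quad X_i\in\mathcal C .
\end{equation}
If $\bar v(X)\le M$, the points with $v(X_i)\le2M$ carry at least half of the weight. Since $\dist(\cdot,\partial\Omega)$ is concave in $\Omega$, the sublevel sets of $\bar v$ are compact in $\mathcal C$. Thus $W=\bar v^{-k}$ is upper semicontinuous and tends to zero at the lateral boundary and at infinity. If $X$ lies in $\{z=0\}$, so do all the $X_i$. Hence $W(\cdot,0)=\bar u\in C_0(\Omega)$.

We claim that
\begin{equation}\label{eq:sub}
 W\le H:=P_zA^{-1/2}(\bar u^p).
\end{equation}
Let $\Omega\subset B_R$ and $h=R^2-|x|^2+e^{-z}$. Then $h>0$, $\Delta h<0$, and $h_z=-1$ on $\{z=0\}$. If \eqref{eq:sub} fails, then for small $\epsilon>0$ the function $W-H-\epsilon h$ has a maximum $c>0$ at some $X\in\mathcal C$. Represent $X$ as in \eqref{eq:rep}.

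Suppose first that $X=(x,0)$, so that $X_i=(x_i,0)$. By \eqref{eq:v},
\[
 \bar v(x,z)\le\sum_i\alpha_iv(x_i,z)=\bar v(X)+(p-1)z+o(z).
\]
This gives $W(x,z)\ge\bar u(x)-z\bar u(x)^p+o(z)$. The $z$-derivative of $H+\epsilon h$ at $X$ is $-\bar u(x)^p-\epsilon$. Hence $X$ is not a maximum point, a contradiction.

Suppose next that $X$ is interior. The function $\varphi=(H+\epsilon h+c)^{-1/k}$ touches $\bar v$ from below at $X$. Since $H+\epsilon h$ is strictly superharmonic,
\begin{equation}\label{eq:strict}
 \varphi\Delta\varphi>(k+1)|\nabla\varphi|^2 .
\end{equation}
The vector $\xi=\nabla\varphi(X)$ is a subgradient of $\bar v$ at $X$. The corresponding affine function lies below $v$ and agrees with $v$ at every $X_i$.

At least one $X_i$ is interior, and there $\nabla v=\xi$. Thus $\xi_z>p-1$ by \eqref{eq:slope}. A contact point in $\{z=0\}$ would give $\xi_z\le v_z=p-1$. So all the $X_i$ are interior, and $\nabla v(X_i)=\xi$ for all $i$.

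Put $\sigma_i=v(X_i)/\bar v(X)$, so that $\sum_i\alpha_i\sigma_i=1$. For small $y\in\R^{N+1}$,
\[
 \varphi(X+y)\le\sum_i\alpha_iv(X_i+\sigma_iy),
\]
with equality at $y=0$. Therefore
\[
 \Delta\varphi(X)\le\sum_i\alpha_i\sigma_i^2\frac{(k+1)|\xi|^2}{v(X_i)}
 =\frac{(k+1)|\xi|^2}{\varphi(X)} .
\]
This contradicts \eqref{eq:strict} and proves \eqref{eq:sub}.

If $\bar u=u$, then \eqref{eq:sub} gives $W\le U$, so $v=\bar v$. Otherwise, restrict \eqref{eq:sub} to $z=0$ and subtract the equation for $u$:
\[
 0\le\bar u-u\le p\|u\|_\infty^{p-1}A^{-1/2}(\bar u-u).
\]
The kernel of $A^{-1/2}$ is at most $C_N|x-y|^{1-N}$, and $\int_E|x-y|^{1-N}\,dy\le C_N|E|^{1/N}$ for measurable $E$. Taking suprema gives (ii).
\end{proof}

\begin{proposition}\label{prop:halfrank}
If $u^{1-p}$ is convex, then $D^2v>0$ in $\Omega\times(0,\infty)$ and $D^2(u^{1-p})>0$ in $\Omega$.
\end{proposition}

\begin{proof}
Here $\bar u=u$, so $T=D^2v\ge0$ by Proposition \ref{prop:gap}. Let $Te=\Lambda e$, with $\Lambda$ the least eigenvalue, and take $\tau=v_e/v$. With $F=\Delta v$,
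\[
 Q_T(e,\tau)=F_{ee}+4\tau F_e+2\tau^2F=v^{-2}(v^2F)_{ee}-2\Lambda F/v .
\]
By \eqref{eq:v}, $v^2F=(k+1)v|\nabla v|^2$. Since $\nabla v_e=\Lambda e$,
\[
 (v|\nabla v|^2)_{ee}=\Lambda\bigl(|\nabla v|^2+4v_e^2+2v\Lambda\bigr)
 +2v\nabla v\cdot\nabla T_{ee}.
\]
Thus Lemma \ref{lem:hopf} applies, with $C$ bounded on compact subsets of $\mathcal C$.

The function $v-|X|^2-pz$ attains its minimum on $\mathcal C$. Its $z$-derivative is $-1$ on $\{z=0\}$, so the minimum point is interior, and $T\ge2I$ there. Hence $\Lambda>0$ for $z>0$.

Suppose $v_{ee}(x_0,0)=0$ for some horizontal unit vector $e$. Since $v_z$ is constant on $\{z=0\}$, also $v_{eez}(x_0,0)=0$. Then $\Lambda(x_0,z)\le v_{ee}(x_0,z)=O(z^2)$. This contradicts Lemma \ref{lem:hopf}(i) in a small ball tangent to $\{z=0\}$ at $(x_0,0)$.
\end{proof}

\section{A priori bounds for power-concave solutions}\label{sec:bounds}

Call a solution \emph{admissible} if $s=1/2$ and $u^{1-p}$ is convex, or if $s=2$ and $T_1,T_2\ge0$. For an admissible solution, $U^{-1/k}$ is convex in the first case. In the second, $u^{-1/k}$ and $w^{-1/(k+2)}$ are convex.

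\begin{proposition}\label{prop:bound}
Let $s\in\{1/2,2\}$, let $\bar p>1$ be subcritical, and let $0<r_0<R_0$. There is a constant $C$ such that $\|u\|_\infty^{p-1}\le C$ whenever $\Omega$ is convex, $B_{r_0}\subset\Omega\subset B_{R_0}$, $1<p\le\bar p$, and $u$ is an admissible solution.
\end{proposition}

\begin{proof}
Suppose that $\|u_n\|_\infty^{p_n-1}\to\infty$ along a sequence with $p_n\to p\in[1,\bar p]$.

\emph{Step 1: blow-up.} The equations are invariant under the scalings
\[
 u\mapsto\varepsilon^ku(x_0+\varepsilon\,\cdot),\qquad
 w\mapsto\varepsilon^{k+2}w(x_0+\varepsilon\,\cdot),\qquad
 U\mapsto\varepsilon^kU((x_0,0)+\varepsilon\,\cdot).
\]
Choose $x_n$ and $\varepsilon_n\to0$ so that the rescaled $U_n$, respectively $\max(u_n,w_n)$, has maximum $1$ at the origin.

Let $t$ be the distance to a supporting hyperplane of the rescaled domain. For $s=2$, comparison with $(3t-t^2)/2$ in $\{t<1\}$ gives $u_n,w_n\le2t$. For $s=1/2$, use the harmonic function $4\operatorname{Re}\bigl(e^{i\pi/6}\sqrt{t+iz}\bigr)$ in $\{t^2+z^2<1\}$. It is nonnegative, exceeds $1$ on the arc, and has $z$-derivative at most $-1$ on $\{z=0\}$. Comparison gives $U_n\le u_n\le4\sqrt t$.

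Together with interior estimates, these bounds allow passage to a subsequential limit. We obtain a bounded positive solution of
\begin{equation}\label{eq:limit}
 -\Delta u=w,\quad-\Delta w=u^p\quad\text{in }D,
 \qquad\text{or}\qquad
 \Delta U=0,\quad-U_z|_{z=0}=U^p\quad\text{in }D\times[0,\infty).
\end{equation}
Here $D$ is open and convex, and the functions are at most $C\dist(x,\partial D)^{1/2}$. Each original domain contains the convex hull of $x_n$ and $B_{r_0}$. Hence $D$ contains an open cone with vertex $0$.

The case $p=1$ is impossible. For $s=2$, the positive function $u+w$ would be an eigenfunction of $-\Delta$ with eigenvalue $1$ in arbitrarily large balls. For $s=1/2$, testing with $\psi^2/U$ would give $\int_{z=0}\psi^2\le\int|\nabla\psi|^2$ for all $\psi\in C_c^\infty(D\times[0,\infty))$. This fails under dilation within the cone. So $p>1$, and the convexity properties pass to the limit.

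\emph{Step 2: reduction of the dimension.} Write $u=U(\cdot,0)$ when $s=1/2$. Suppose that some set $\{u\ge c\}$, $c>0$, is unbounded. By convexity there is a horizontal direction $e$ along which $u$, respectively $U$, is nondecreasing.

Translate by $te$ and let $t\to\infty$. The limit is a positive solution of \eqref{eq:limit} that does not depend on the direction $e$. It is a solution on the projection of $D$ to $e^\perp$, and it retains the boundary estimate and the convexity properties. The projection again contains an open cone with vertex $0$.

Repeating this, we may assume that $D\subset\R^m$, $m\le N$, and that all sets $\{u\ge c\}$ are bounded. We have $m\ge1$, because \eqref{eq:limit} has no positive solution independent of $x$.

For $s=2$, the sets $\{w\ge c\}$ are bounded too. Otherwise $w$ would have a positive lower bound on a half-cylinder, and then so would $u$ along its axis. Convexity now gives
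\[
 u\le C(1+|x|)^{-k},\qquad w\le C(1+|x|)^{-k-2}.
\]
For $s=1/2$, convexity gives $v(x,z)\ge v(x,0)+(p-1)z$, so $U\le C(1+|X|)^{-k}$.

By Caccioppoli's inequality, the integral of $|\nabla u||\nabla w|$, respectively $|\nabla U|^2$, over the dyadic annulus of radius $R$ is $O(R^{m-2k-2s})$. Since $2k+2s>N$, these functions are integrable. Testing the equations with cutoffs yields
\begin{equation}\label{eq:energy}
 0<M:=\int u^{p+1}=\int w^2=\int\nabla u\cdot\nabla w,
 \qquad\text{respectively}\qquad
 0<M:=\int u^{p+1}=\int|\nabla U|^2 .
\end{equation}

\emph{Step 3: the Rellich inequality.} Choose a vector $e_0$ such that $B_3(e_0)$ lies in the cone. Let $\zeta$ be a standard cutoff supported in $B_R$ and equal to $1$ on $B_{R/2}$. Let $\gamma$ be smooth and nondecreasing, with $\gamma=0$ on $[0,\epsilon]$ and $\gamma=1$ on $[2\epsilon,\infty)$.

Consider $s=2$, and put $V(x)=x+Re_0$. For $|x|\le R$, the point $x+V(x)$ lies in a fixed compact subset of $D$. Let $\epsilon$ be small. If $x\in D\cap B_R$ and $u(x)\le2\epsilon$, then $x$ is close to $\partial D$. So both $u$ and $w$ are smaller at $x$ than at $x+V(x)$. By convexity,
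\begin{equation}\label{eq:inward}
 V\cdot\nabla u\ge0,\qquad V\cdot\nabla w\ge0
 \qquad\text{on the support of }\zeta\gamma'(u).
\end{equation}
With $E=\frac12w^2+\frac1{p+1}u^{p+1}$, the tensor
\[
 \Sigma=\nabla u\otimes\nabla w+\nabla w\otimes\nabla u+(E-\nabla u\cdot\nabla w)I
\]
is divergence free. Testing it with $\zeta\gamma(u)V$ gives
\[
 0=\int\zeta\gamma(u)\tr\Sigma+\int\gamma(u)\,\Sigma V\cdot\nabla\zeta
 +\int\zeta\gamma'(u)\bigl(|\nabla u|^2\,V\cdot\nabla w+E\,V\cdot\nabla u\bigr).
\]
The last integral is nonnegative by \eqref{eq:inward}. Since $|V||\nabla\zeta|\le C$, the middle one is bounded by $C\int_{|x|>R/2}|\Sigma|$. Letting $\epsilon\to0$ and then $R\to\infty$, we get $\int\tr\Sigma\le0$. By \eqref{eq:energy},
\[
 2-\frac m2+\frac m{p+1}\le0,\qquad\text{that is,}\qquad m\ge2k+4 .
\]
This contradicts subcriticality.

For $s=1/2$, take $V(X)=X+R(e_0,0)$, which is tangent to $\{z=0\}$, and
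\[
 \Sigma=\nabla U\otimes\nabla U-\tfrac12|\nabla U|^2I .
\]
As above, $V\cdot\nabla U\ge0$ on the support of $\zeta\gamma'(U)$. Hence $\Sigma V\cdot\nabla U=\frac12|\nabla U|^2V\cdot\nabla U\ge0$ there. With $G(t)=\int_0^t\gamma(r)r^p\,dr$, the divergence theorem gives
\[
 \int_{z>0}\Sigma:D\bigl(\zeta\gamma(U)V\bigr)
 =\int_{z=0}\zeta\gamma(u)u^p\,V\cdot\nabla u
 =-\int_{z=0}G(u)\dv_x(\zeta V).
\]
The same limits yield $\frac{1-m}2M\le-\frac m{p+1}M$, that is, $m\ge2k+1$. This again contradicts subcriticality.
\end{proof}

\section{Continuation in the exponent and proofs of the main results}\label{sec:cont}

We first work under the hypotheses of Theorem \ref{thm:branch}. Put
\[
 \mathcal K=\{f\in C_0(\Omega):f\ge0,\ \langle f,\phi_1\rangle=1\},\qquad
 \mathcal F_p(f)=\mu A^{-s}(f^p),\qquad
 \mu=\frac{\lambda_1^s}{\langle f^p,\phi_1\rangle}.
\]
By Jensen's inequality, $\mu$ is bounded for $p$ in bounded sets. The operator $A^{-s}$ is compact on $C_0(\Omega)$. Hence $(p,f)\mapsto\mathcal F_p(f)\in\mathcal K$ is continuous and maps bounded sets to relatively compact sets. Its fixed points with $p\in I_s$ form the set $\mathcal Z$. For $p>1$, the associated solution is $u=\mu^{1/(p-1)}f$.

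Let $\mathcal G\subset\mathcal Z$ consist of $(1,\phi_1)$ and the pairs that come from admissible solutions.

\begin{lemma}\label{lem:clopen}
The set $\mathcal G$ is open and closed in $\mathcal Z$. For every $\bar p\in I_s$, the set $\mathcal G\cap\{p\le\bar p\}$ is bounded.
\end{lemma}

\begin{proof}
Closedness follows from interior estimates. For boundedness, let $g=u/\|u\|_\infty$, so that $g=\|u\|_\infty^{p-1}A^{-s}(g^p)$. By Proposition \ref{prop:bound}, these functions lie in a compact set of nonnegative functions of norm one. Thus $\langle g,\phi_1\rangle\ge c>0$, and $f=g/\langle g,\phi_1\rangle$ is bounded.

For openness, let $(p_n,f_n)\in\mathcal Z$ converge to $(p,f)\in\mathcal G$, with $p_n>1$. We show that $u_n$ is admissible for large $n$.

\emph{The case $s=1/2$.} Put
\[
 \psi_n=\frac{f_n^{1-p_n}-1}{p_n-1}\ge-\log f_n .
\]
By local estimates for the extension, $\psi_n$ converges in $C^2_{\rm loc}(\Omega)$. The limit has positive definite Hessian, by Proposition \ref{prop:halfrank} if $p>1$ and by \eqref{eq:phi} if $p=1$.

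Fix a compact set $K\subset\Omega$. The tangent planes of the $\psi_n$ at points of $K$ are bounded on $\Omega$ by a constant $M$. Choose a compact convex set $K'$, with $K\subset K'\subset\Omega$, outside which $f<e^{-M-1}$. For large $n$, the function $\psi_n$ is convex on $K'$ and exceeds $M$ outside $K'$. So these tangent planes lie below $\psi_n$ throughout $\Omega$, and $\bar u_n=u_n$ on $K$.

It follows that $|\{\bar u_n>u_n\}|\to0$. The numbers $\|u_n\|_\infty^{p_n-1}=\mu_n\|f_n\|_\infty^{p_n-1}$ are bounded. Hence alternative (i) of Proposition \ref{prop:gap} holds for large $n$.

\emph{The case $s=2$.} Multiplying $u$ and $w$ by positive constants does not change \eqref{eq:T}. We may therefore compute the tensors from $f_n$ and $g_n=Af_n$. By global elliptic estimates, both sequences converge in $C^2(\overline\Omega)$. Their limits have nonvanishing normal derivatives, by Hopf's lemma. Thus $g_n/f_n$ is bounded in $C^1(\overline\Omega)$ and bounded away from zero, and $\nabla\rho_n$ is uniformly bounded.

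If $p=1$, then $k=4/(p_n-1)\to\infty$ and we need a better estimate. The function $h_n=g_n-\sqrt{\mu_n}f_n$ solves
\[
 (A+\sqrt{\mu_n})h_n=\mu_n(f_n^{p_n}-f_n)=\mu_n\int_1^{p_n}f_n^q\log f_n\,dq .
\]
The right-hand side is $O(p_n-1)$ in $C^{1/2}(\overline\Omega)$. Therefore $h_n=O(p_n-1)$ in $C^2(\overline\Omega)$ and $h_n/f_n=O(p_n-1)$ in $C^1(\overline\Omega)$. Since $\mu_n\to\lambda_1^2$, we get $\nabla\rho_n=O(p_n-1)$. Hence $k|\nabla\rho_n|^2\to0$ uniformly.

In both cases the tensors $T_{j,n}$ converge locally uniformly to positive definite limits. This follows from Proposition \ref{prop:rank} if $p>1$. If $p=1$, both limits equal $-D^2\log\phi_1$, and we use \eqref{eq:phi}.

It remains to treat a neighborhood of $\partial\Omega$. Let $y_n=f_n$ for $j=1$ and $y_n=g_n$ for $j=2$, and let $y$ be the limit. Since $(k_j+2)|\nabla\rho_n|^2\le C$, definition \eqref{eq:T} gives
\[
 T_{j,n}\ge\frac1{y_n}\Bigl(-D^2y_n+\frac{\nabla y_n\otimes\nabla y_n}{2y_n}\Bigr)-CI .
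\]
On the tangent spaces of $\partial\Omega$, the form $-D^2y$ is $|\nabla y|$ times the second fundamental form, so it is positive definite. Hence there are $M,c>0$ such that
\[
 -D^2y_n+M\nabla y_n\otimes\nabla y_n\ge cI
\]
in a fixed collar of $\partial\Omega$, for all large $n$. In a thinner fixed collar, $2My_n\le1$ and $c/y_n>C$, so $T_{j,n}>0$ there. Together with the interior convergence, this gives $T_{j,n}>0$ in $\Omega$ for large $n$.
\end{proof}

We use the continuation theorem of Leray--Schauder and Browder \cite{LeS,Br} in the following form. Let $\mathcal B$ be a closed bounded convex subset of a Banach space, and let $\Phi:[a,b]\times\mathcal B\to\mathcal B$ be continuous with relatively compact range. Then $\{(t,f):\Phi(t,f)=f\}$ contains a connected set that projects onto $[a,b]$.

\begin{proof}[Proof of Theorems \ref{thm:branch} and \ref{thm:half}]
Fix $\bar p\in I_s$ with $\bar p>1$. By Lemma \ref{lem:clopen}, there is $R$ such that $\|f-\phi_1\|_\infty<R$ on $\mathcal G\cap\{p\le\bar p\}$. Let $\mathcal B=\mathcal K\cap\overline{B_R(\phi_1)}$, and let $\Pi:\mathcal K\to\mathcal B$ be the radial retraction toward $\phi_1$. There is a connected set $\Gamma$ of fixed points of $\Pi\mathcal F_p$ that projects onto $[1,\bar p]$.

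A fixed point with $p=1$ satisfies $f-\phi_1=t\lambda_1^sA^{-s}(f-\phi_1)$ for some $t\in(0,1]$. Since $f-\phi_1$ is orthogonal to $\phi_1$, it vanishes. So $(1,\phi_1)\in\Gamma$.

A point of $\Gamma$ with $\|f-\phi_1\|_\infty<R$ belongs to $\mathcal Z$. By Lemma \ref{lem:clopen}, $\Gamma\cap\mathcal G$ is therefore open and closed in $\Gamma$. Hence $\Gamma\subset\mathcal G$.

Since $\bar p$ was arbitrary, the component of $(1,\phi_1)$ in $\mathcal Z$ projects onto $I_s$. It lies in $\mathcal G$ by Lemma \ref{lem:clopen}. Propositions \ref{prop:rank} and \ref{prop:halfrank} give the strict inequalities. This proves Theorem \ref{thm:branch}, and with it Theorem \ref{thm:half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:navier}]
Approximate $\Omega$ in the Hausdorff distance by smooth convex domains $\Omega_n$ with positive curvature. After a translation, $B_{r_0}\subset\Omega_n\subset B_{R_0}$ for fixed $r_0,R_0$. The preceding proof gives admissible solutions $u_n$ in $\Omega_n$, and Proposition \ref{prop:bound} bounds $\|u_n\|_\infty$ from above.

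Comparison with $B_{R_0}$ bounds $\|A^{-1}1\|_\infty$ uniformly in $n$. This bounds $w_n$ from above. Through the inequality $1\le\|u_n\|_\infty^{p-1}\|A^{-2}1\|_\infty$, it also bounds $\|u_n\|_\infty$ from below. The strip barrier in Section \ref{sec:bounds} gives $u_n,w_n\le C\dist(\cdot,\partial\Omega_n)$.

Hence a subsequence, extended by zero, converges uniformly and in $C^\infty_{\rm loc}(\Omega)$ to a solution $u$ in $\Omega$. The inequalities $T_1,T_2\ge0$ pass to the limit, and Proposition \ref{prop:rank} gives $D^2v_1>0$ and $D^2v_2>0$. Finally, $(N+4)/(N-4)\le11/7$ for $N\ge18$.
\end{proof}

\end{document}
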